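\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[top=1.4in, bottom=1.4in, left=1.2in, right=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\fff}{\mathbb{F}}
\newcommand{\ccc}{\mathbb{C}}
\newcommand{\eee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Rrc}{R^{rc}_{\fff}}

\title{A short proof of the non-rigidity of Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix is \emph{rigid} if it is far, in Hamming distance, from every matrix of low rank. Let $M$ be an $n\times n$ Kronecker product of square matrices of sizes at most $d$, over any field. Improving a theorem of Alman (STOC'21), Kivva (MFCS'21) proved that for large $n$ some $n^{1+\eps}$ changes bring the rank of $M$ down to $n^{1-\gamma}$. His $1/\gamma$ is roughly $d^{3/2}/\eps^2$ in general, and roughly $d/\eps^2$ for factors of comparable sizes.

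In this note we give a short proof of both bounds. Every square matrix is a product of one monomial matrix and four matrices $I+N$ with $N^2=0$. When a Kronecker product of matrices $I+N$ is multiplied out, the terms of low degree add up to a sparse matrix, and the remaining terms add up to a matrix of low rank. The argument treats all sizes at once and gives the stronger bound $1/\gamma=O(\log^2(d/\eps)/\eps^2)$.

As an application, we shorten the proof that Kronecker products of Paley-Hadamard matrices and Hadamard matrices of bounded size are not Valiant-rigid.
\end{abstract}

\section{Introduction}

\subsection{Earlier upper bounds on rigidity}

Matrix rigidity goes back to Valiant~\cite{valiant}, who proposed it as a route to lower bounds for linear circuits. We work with the original notion and with its row-column variant.

\begin{definition}
Let $\fff$ be a field, $A\in\fff^{n\times n}$, and $r\ge 0$ a real number. Consider all decompositions $A=E+Z$ over $\fff$ in which $E$ has rank at most $r$. The \emph{rigidity} $R_{\fff}(A,r)$ is the least possible number of non-zero entries of $Z$. The \emph{row-column rigidity} $\Rrc(A,r)$ is the least $s$ for which $Z$ can be chosen \emph{$s$-sparse}, that is, with at most $s$ non-zero entries in each row and in each column.
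\end{definition}

Note that $R_{\fff}(A,r)\le n\cdot\Rrc(A,r)$. A sequence of $n\times n$ matrices $A_n$ is \emph{Valiant-rigid} if there is an $\eps>0$ such that $R_{\fff}(A_n,n/\log\log n)\ge n^{1+\eps}$ for all large $n$. Such matrices have no linear circuits of size $O(n)$ and depth $O(\log n)$.

Many natural candidates fail this test. The first to be ruled out were the Walsh--Hadamard matrices, by Alman and Williams~\cite{alman-williams}. Dvir and Liu~\cite{dvir-liu} then ruled out Fourier and circulant matrices over $\ccc$. Alman~\cite{alman} ruled out all Kronecker products of $d\times d$ matrices for fixed $d$, with a bound that deteriorates exponentially in $d$. Kivva made the dependence on $d$ polynomial and allowed factors of different sizes.

\begin{theorem}[Kivva {\cite[Theorems 1.3 and 1.4]{kivva}}]\label{thm:kivva}
For $d\ge2$ and $0<\eps\le 1/2$ there is a
\[
\gamma=\Omega\left(\frac{1}{d^{3/2}\log^3 d}\cdot\frac{\eps^2}{\log^2(1/\eps)}\right)
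\]
with the following property. If an $n\times n$ matrix $M$ is a Kronecker product of square matrices of sizes at most $d$, and $n\ge d^{1/\gamma}$, then $\Rrc(M,n^{1-\gamma})\le n^{\eps}$, and hence $R_{\fff}(M,n^{1-\gamma})\le n^{1+\eps}$. If all sizes lie in $[cd,d]$ for a constant $c>0$, then $d^{3/2}\log^3d$ may be replaced by $d\log d$, with an implied constant depending on $c$.
\end{theorem}

We know of no later improvement or simplification of this theorem. The bound of Alman, Guan and Padaki~\cite[Theorem 6.1]{agp} for Kronecker powers concerns a different regime, with smaller rank and close to $n^2$ changes.

\subsection{Our results: a short proof, a polylogarithmic bound}

We prove the following form of Theorem~\ref{thm:kivva}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<\eps\le1$, and put
\[
\gamma=\frac{\eps^2}{2^{10}\ln^2(16d/\eps)}.
\]
Let $M=\bigotimes_{i=1}^kM_i$, where $M_i\in\fff^{d_i\times d_i}$ and $d_i\le d$, and let $n=\prod_{i=1}^k d_i$. Then
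\[
\Rrc(M,\,8n^{1-4\gamma})\le n^{\eps}.
\]
In particular, if $n\ge2^{1/\gamma}$, then $\Rrc(M,n^{1-\gamma})\le n^{\eps}$ and $R_{\fff}(M,n^{1-\gamma})\le n^{1+\eps}$.
\end{theorem}

For $\eps\le1/2$ we have $\ln(16d/\eps)=O(\log d\cdot\log(1/\eps))$, and therefore
\[
\gamma=\Omega\left(\frac{1}{\log^2d}\cdot\frac{\eps^2}{\log^2(1/\eps)}\right).
\]
Since $\log^2 d=O(d\log d)$, this gives both parts of Theorem~\ref{thm:kivva}, with no dependence on $c$. It also covers the variant with $\log^2(d/\eps)$ in~\cite[Theorem 5.4]{kivva}. For $\eps\ge1$ there is nothing to prove, as every $n\times n$ matrix is $n$-sparse. An optional extra step improves $\gamma$ to $\Omega(\eps^2/\log(d/\eps))$ (Remark~\ref{rem:merge}).

\subsection{The field}

As in~\cite{alman,kivva}, the field $\fff$ is arbitrary, the factors may be singular, and all changes are made within $\fff$. We use the Jordan form only for nilpotent matrices, for which it exists over every field.

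\subsection{Application of our results: Hadamard matrices}

Kivva deduced from Theorem~\ref{thm:kivva} that Kronecker products of Paley-Hadamard matrices and Hadamard matrices of bounded size are not Valiant-rigid over $\ccc$. His deduction sorts the large factors into many size classes. Theorem~\ref{thm:main} remains useful when $d$ is as large as $\exp((\ln n)^{1/3})$, so a single split into small and large factors suffices (Section~\ref{sec:hadamard}).

\subsection{Our approach}

We keep the outline of~\cite{alman,kivva}: write each $M_i$ as a product of special matrices, and bound the rigidity of Kronecker products of the special matrices. In~\cite{kivva} these are $2d-2$ matrices that differ from the identity in one row or column. The allowance $\eps$ must be shared among all of them, which calls for estimates that are sensitive to the sizes $d_i$. That proof uses a weighted score, Bernstein's inequality, separate counts for rows and for columns, and a bin packing step.

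We use a larger class of special matrices.

\begin{definition}
A \emph{shear} is a square matrix $I+N$ with $N^2=0$.
\end{definition}

Shears may be dense, but four of them suffice for any $d$ (Lemma~\ref{lem:factor}). To handle a Kronecker product of shears $I+N_i$, we multiply it out and cut the sum at a given degree in the $N_i$ (Lemma~\ref{lem:shears}). The key point is that \emph{the two parts can be examined in different bases}. The part of low degree is sparse in the standard basis, since each of its terms is the identity in most positions. The rank of the other part may be computed in any basis, and in one adapted to the kernels of the $N_i$ it is supported on a few rows and columns. Apart from Gaussian elimination and the nilpotent Jordan form, the only outside fact we need is Hoeffding's inequality.

Several ingredients come from earlier work. Lemma~\ref{lem:product} is due to Dvir and Liu~\cite{dvir-liu}. Discarding the rows and columns of atypical score is a step used in~\cite{alman-williams,alman,kivva}, and a Kronecker product of sums is expanded and cut by degree in~\cite{dvir-liu,kivva}. In work on $\ell_1$-approximation of Fourier matrices, Malykhin~\cite[Section 3]{malykhin} bounds an error in the standard basis and a rank in a product eigenbasis, by interpolation and Hoeffding's inequality. Shears are known in linear algebra as unipotent matrices of index~2, and the fact that every unipotent matrix is a product of two of them is known (see~\cite{wang-wu,botha,hao}). To our knowledge, Lemma~\ref{lem:shears} and the resulting use of this fact for rigidity are new.

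Section~\ref{sec:tail} records two tail bounds, Section~\ref{sec:strategy} proves the three lemmas just mentioned, and Section~\ref{sec:main} combines them.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. The size of a $d\times d$ matrix is $d$. We call a $1$-sparse matrix \emph{monomial}; it need not be invertible. If $A$ is $s$-sparse and $B$ is $s'$-sparse, then $A+B$ is $(s+s')$-sparse, while $AB$ and $A\otimes B$ are $ss'$-sparse. A matrix $U$ is \emph{unipotent} if $U-I$ is nilpotent.

\section{Tail bounds}\label{sec:tail}

\begin{theorem}[Hoeffding~\cite{hoeffding}]\label{thm:hoeffding}
Let $X$ be a sum of $k$ independent $\{0,1\}$-valued random variables, not necessarily identically distributed, and let $\mu$ be its mean. For $a\ge0$, each of $\prob(X\ge\mu+a)$ and $\prob(X\le\mu-a)$ is at most $\eee^{-2a^2/k}$.
\end{theorem}

We also need a standard consequence of the binomial theorem. For $d\ge1$, $t\ge0$ and $0<\theta\le1$,
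\begin{equation}\label{eq:binomial}
\sum_{j\le t}\binom kj d^j\;\le\;\Big(\frac d\theta\Big)^{t}\sum_{j=0}^{k}\binom kj\theta^j\;\le\;\Big(\frac d\theta\Big)^{t}\eee^{\theta k}.
\end{equation}

\section{A strategy based on shears}\label{sec:strategy}

\subsection{Expressing a matrix through four shears}

\begin{lemma}\label{lem:factor}
Every square matrix $A$ over $\fff$ can be written as $A=T_1T_2PT_3T_4$, where $P$ is monomial and $T_1,\dots,T_4$ are shears over $\fff$.
\end{lemma}

\begin{proof}
Go through the rows of $A$ from top to bottom. If the current row is non-zero, take its leftmost non-zero entry as a pivot. Clear the entries below the pivot by row operations, and then the entries to its right by column operations. Each pivot ends up alone in its row and column, so the result is a monomial matrix $P$. Rows were only added to later rows, and columns to later columns. Hence $A=LPU$, where $L$ and $U$ are triangular with ones on the diagonal, and so are unipotent.

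It remains to write a unipotent matrix as a product of two shears. Being such a product is preserved by similarity and by direct sums. By the Jordan form, we may therefore consider an $m\times m$ matrix $I+J$, where $Je_1=0$ and $Je_j=e_{j-1}$ for $j>1$. Write $J=N+N'$, where $N$ keeps the even-numbered columns of $J$ and $N'$ keeps the odd-numbered ones. Since $J$ reverses the parity of the index, $N^2=N'^2=0$. Now
\[
(I+N)(I+N')=I+K,\qquad\text{where}\quad K=J+NN'.
\]
The matrix $K$ is strictly upper triangular with ones just above the diagonal. Thus $K^{m-1}\ne0=K^m$, and $K$ is similar to $J$. So $I+J$ is similar to a product of two shears, and hence is one.
\end{proof}

Row-column rigidity behaves well under such factorizations.

\begin{lemma}[Dvir, Liu~\cite{dvir-liu}]\label{lem:product}
For $A,B\in\fff^{n\times n}$ we have $\Rrc(AB,r+r')\le\Rrc(A,r)\cdot\Rrc(B,r')$.
\end{lemma}

\begin{proof}
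Take optimal decompositions $A=E+Z$ and $B=E'+Z'$. Then $AB=(EB+ZE')+ZZ'$, and the matrix in parentheses has rank at most $r+r'$.
\end{proof}

\subsection{An upper bound on the rigidity of Kronecker products of shears}

\begin{lemma}\label{lem:shears}
For $i\in[k]$, let $I+N_i$ be a shear of size $d_i\le d$. Let $T=\bigotimes_{i=1}^k(I+N_i)$ and $n=\prod_{i=1}^k d_i$. Then, for every real $t\ge0$,
\[
\Rrc\left(T,\;2n\,\eee^{-t^2/(2k)}\right)\le\sum_{j\le t}\binom kj d^j .
\]
\end{lemma}

\begin{proof}
For $S\subseteq[k]$, let $N_S$ be the Kronecker product with $N_i$ in the positions $i\in S$ and identity matrices elsewhere. Multiplying out, we get
\[
T=Z+E,\qquad\text{where}\quad Z=\sum_{|S|\le t}N_S\quad\text{and}\quad E=\sum_{|S|>t}N_S .
\]
Each $N_S$ is $d^{|S|}$-sparse, so $Z$ has the required sparsity.

To bound the rank of $E$, extend a basis of $\ker N_i$ to a basis of $\fff^{d_i}$, and call the added vectors \emph{marked}. Then $N_i$ kills the unmarked basis vectors. Since $N_i^2=0$, it sends the marked ones into the span of the unmarked ones. The products $v=v_1\otimes\dots\otimes v_k$ of these basis vectors form a basis of $\fff^n$. Let the \emph{score} $s(v)$ be the number of marked factors of $v$. Then $N_Sv$ is either zero or a combination of basis vectors of score $s(v)-|S|$. Consequently, in this basis, the entry of $E$ in row $u$ and column $v$ vanishes unless $s(v)-s(u)>t$.

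Let $\mu$ be the average score. Every non-zero entry of $E$ lies in a column $v$ with $s(v)>\mu+t/2$ or in a row $u$ with $s(u)<\mu-t/2$. The score of a uniformly random basis vector is a sum of $k$ independent $\{0,1\}$-valued variables. By Theorem~\ref{thm:hoeffding}, there are at most $2n\,\eee^{-t^2/(2k)}$ such rows and columns in total, and this number bounds the rank of $E$.
\end{proof}

\section{Rigidity of Kronecker products of matrices of arbitrary sizes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. Otherwise, absorb the factors of size $1$ into another factor, so that $k\le\log_2n\le2\ln n$.

Apply Lemma~\ref{lem:factor} to every $M_i$. By the identity $(AB)\otimes(A'B')=(A\otimes A')(B\otimes B')$, the matrix $M$ is a product of five matrices. One is monomial, so its row-column rigidity at rank $0$ is at most $1$. The other four are Kronecker products of shears. Lemmas~\ref{lem:product} and~\ref{lem:shears} give, for every $t\ge 0$,
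\begin{equation}\label{eq:core}
\Rrc\left(M,\;8n\,\eee^{-t^2/(2k)}\right)\le\bigg(\sum_{j\le t}\binom kj d^j\bigg)^{4}.
\end{equation}
Choose $t=\dfrac{\eps\ln n}{8\ln(16d/\eps)}$. Using Eq.~\eqref{eq:binomial} with $\theta=\eps/16$, and $k\le2\ln n$, we obtain
\[
\sum_{j\le t}\binom kj d^j\le\Big(\frac{16d}{\eps}\Big)^{t}\eee^{\eps k/16}\le n^{\eps/8}\cdot n^{\eps/8}
\qquad\text{and}\qquad
\frac{t^2}{2k}\ge\frac{t^2}{4\ln n}=4\gamma\ln n .
\]
Hence $\Rrc(M,8n^{1-4\gamma})\le n^{\eps}$. Finally, if $n\ge2^{1/\gamma}$, then $8\le n^{3\gamma}$, so $8n^{1-4\gamma}\le n^{1-\gamma}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:kivva} as well. The rest of the note is not needed for it.

\begin{remark}\label{rem:merge}
Merging small factors, as in the bin packing step of~\cite{kivva}, saves a logarithm: Theorem~\ref{thm:main} also holds with $\gamma=\eps^2/(4608\ln D)$, where $D=16d/\eps$.

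Indeed, if $n\le D$, then $8n^{1-4\gamma}\ge n$ and the claim is trivial. Let $n>D$. As long as two factors have sizes with product at most $D^2$, replace them by their Kronecker product. This only permutes the rows and columns of $M$. At the end, all sizes are at most $D^2$ and any two of them have product greater than $D^2$, so the number of factors is $k\le\ln n/\ln D$. Now run the proof above with $D^2$ in place of $d$. Since $16D^2/\eps\le D^3$, we get $t\ge\eps\ln n/(24\ln D)$, and so $t^2/(2k)\ge\eps^2\ln n/(1152\ln D)=4\gamma\ln n$.
\end{remark}

\section{Application to Hadamard matrices}\label{sec:hadamard}

The next statement implies~\cite[Theorem 1.10]{kivva}, whose hypothesis is stronger for large $d$ and whose conclusion has $n^{6\eps}$ in place of $n^{2\eps}$.

\begin{theorem}\label{thm:closure}
Let $0<\eps\le1$ and $b\ge2$. Let $\mathcal F$ be a family of square matrices over $\fff$ in which every member $A$ of size $d>b$ satisfies $\Rrc(A,d/\ln^6d)\le d^{\eps}$. If $M$ is a Kronecker product of members of $\mathcal F$, and its size $n$ is large enough in terms of $b$ and $\eps$, then $\Rrc(M,n/\log n)\le n^{2\eps}$.
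\end{theorem}

\begin{proof}
Put $\ell=\ln n$ and $D=\exp(\ell^{1/3})$. We may assume $D\ge b$. Up to permutations of rows and columns, $M=A_0\otimes A_1\otimes\dots\otimes A_m$, where $A_0$ collects the factors of size at most $D$, and $A_1,\dots,A_m$ are the other factors. Thus $m\le\ell^{2/3}$. Let $n_j$ be the size of $A_j$.

For $j\ge1$, the hypothesis gives $\Rrc(A_j,n_j/\ell^2)\le n_j^{\eps}$. We also have $\Rrc(A_0,n_0/\ell^2)\le n^{\eps}$. This is trivial if $n_0\le n^{\eps}$. Otherwise it follows from Theorem~\ref{thm:main} with $d=D$, since then $\gamma=\Omega_\eps(\ell^{-2/3})$ and $8n_0^{-4\gamma}\le8\eee^{-4\eps\gamma\ell}\le\ell^{-2}$ for large $n$.

Now $M$ is the product of $m+1$ matrices of the form $I\otimes A_j\otimes I$. Passing from $A_j$ to $I\otimes A_j\otimes I$ preserves sparsity and multiplies ranks by $n/n_j$. By Lemma~\ref{lem:product}, $\Rrc(M,(m+1)n/\ell^2)\le n^{2\eps}$. For large $n$ we have $(m+1)/\ell^2\le1/\log n$.
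\end{proof}

For Paley-Hadamard matrices we quote the following bound, as does~\cite[Theorem 6.2]{kivva}.

\begin{theorem}[\cite{dvir-liu,babai-kivva}]\label{thm:paley}
For some constants $c_1,c_2>0$ and every $\eps>0$, each Paley-Hadamard matrix $A$ of sufficiently large size $d$ satisfies $R^{rc}_{\ccc}\big(A,\,d\exp(-\eps^{c_1}(\log d)^{c_2})\big)\le d^{\eps}$.
\end{theorem}

\begin{corollary}[Kivva {\cite[Theorem 1.7]{kivva}}]
No sequence of Kronecker products of Paley-Hadamard matrices and Hadamard matrices of bounded size, with $n\to\infty$, is Valiant-rigid over $\ccc$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:paley}, for every $0<\eps\le1$ the factors satisfy the hypothesis of Theorem~\ref{thm:closure} with a suitable $b$. Hence $R_{\ccc}(M,n/\log\log n)\le n^{1+2\eps}$ for every such product $M$ of large enough size $n$.
\end{proof}

\end{document}
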